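\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\msC}{{\mathcal M}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\GT}{\widehat{GT}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\sms}{\smallsetminus}
\newcommand{\gen}[1]{\langle #1\rangle}
\newenvironment{Proof}{\par\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}

\newtheorem{Defi}{Definition}[section]
\newtheorem{Rem}[Defi]{Remark}
\newtheorem{Lemma}[Defi]{Lemma}
\newtheorem{Cor}[Defi]{Corollary}
\newtheorem{Thm}[Defi]{Theorem}

\begin{document}

\keywords{Pseudo-Anosov class, Galois action, origami curve, $\GT$-relation}
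\subjclass[2020]{14H30, 14G32, 32G15, 20E18}

\title[Pseudo-Anosov classes and $\GT$-elements]{Galois actions on
pseudo-Anosov classes and the relations of a single $\GT$-element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be an element of the absolute Galois group $G_\QQ$ other than
the identity and complex conjugation. We show that, in a profinite mapping
class group, $\sigma$ carries no pseudo-Anosov class to a conjugate of a
profinite power of a mapping class. In fact $\sigma$ alone detects which
mapping classes have entropy zero. As a consequence there are origami curves
of bounded systole whose $\sigma$-conjugates have arbitrarily large systole.
\newline
We also determine all relations between the modular group and its image under
$\sigma$, or under any element $(\lambda,f)\neq(\pm1,1)$ of the
Grothendieck-Teichm\"uller group. They are generated by the first two
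equations of Drinfel'd. In particular $x$, $y$ and $f(x,y)$ freely generate a
free group.
\end{abstract}
\maketitle

\section*{Introduction}

After passing to a power, a mapping class of a surface is assembled from Dehn
twists and pseudo-Anosov maps. The profinite completion $\wh{\Gamma_{g,n}}$ of
the mapping class group is the geometric fundamental group of the moduli stack
$\msC_{g,n}$, so $G_\QQ$ permutes its conjugacy classes. What happens to the
two kinds of building blocks?
\par
A Dehn twist is a loop around a boundary divisor, and $\sigma\in G_\QQ$ raises
its class to the power $\chi(\sigma)$, where $\chi$ is the cyclotomic
character. For results of the same kind on elements of finite order see
\cite{CoMa14}. Pseudo-Anosov classes correspond instead to closed geodesics in
moduli space. Some of these geodesics lie on Teichm\"uller curves, which
Lochak (\cite{Lo05}) and M\"oller (\cite{Mo05}) brought into Galois theory.
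M\"oller proved that $G_\QQ$ acts faithfully on embedded origami curves, and
by work of Ellenberg and McReynolds (\cite{ElMc12}) the same holds for the
abstract curves. These results do not follow an individual geodesic. Our first
theorem does, for every mapping class and every Galois element. We fix
$\ol{\QQ}\subset\CC$ and write $c$ for complex conjugation.
\par\medskip
{\bf Theorem \ref{entropyThm}} {\it
Let $\sigma\in G_\QQ\sms\{1,c\}$. A mapping class $\varphi\in\Gamma_{g,n}$ has
entropy zero if and only if $\sigma(\varphi^k)$ is conjugate to $\psi^\mu$ for
some $k\geq1$, $\psi\in\Gamma_{g,n}$ and $\mu\in\wh{\ZZ}^*$. If $\varphi$ is
pseudo-Anosov, then $\sigma(\varphi)$ is not conjugate to $\psi^\mu$ for any
$\psi\in\Gamma_{g,n}$ and any $\mu\in\wh{\ZZ}$.}
\par\medskip
Thus the conjugacy class of any one closed geodesic already distinguishes
$\sigma$ from $1$ and $c$. We deduce that an origami curve can contain a
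prescribed closed geodesic while its $\sigma$-conjugate has no short ones. We
also deduce that the only words whose cycle type is preserved by $\sigma$ in
all dessins d'enfants are those accounted for by the valency list (section
\ref{Geod}).
\par
Nakamura (\cite{Na94}) characterized the inertia subgroups of a curve by
weights, which requires a whole open subgroup of $G_\QQ$. For a single element
$\sigma$ there are no weights. The deep input that replaces them is a recent
theorem of Xu (\cite{Xu26a}, see also Hou \cite{Ho26}), following work of Liu
(\cite{Li23}): isomorphisms between profinite completions of hyperbolic
$3$-manifold groups are geometric. Applied to mapping tori, it shows that a
counterexample $\sigma$ would act as a homeomorphism on some subsurface. We
then recover $\sigma$ from its action on an arbitrary subsurface. The idea of
doing so by letting marked points collide goes back to Matsumoto
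(\cite{Ma96}) and Hoshi--Mochizuki (\cite{HoMo11}).
\par\medskip
Our second topic is the Grothendieck-Teichm\"uller group $\GT$. It contains
$G_\QQ$ and consists of pairs $(\lambda,f)$, with $f$ a profinite word in $x$
and $y$, subject to three equations (I), (II), (III). Further equations valid
on $G_\QQ$ were found in \cite{NaSc00} and, from an origami curve, in
\cite{Mo05}. Those of \cite{NaSc00} are now known to hold on all of $\GT$
(see \cite{Sn26}). They all evaluate $f$ at new pairs of arguments. One may
ask instead which equations the element $f(x,y)$ itself satisfies. A priori
the answer could depend on $(\lambda,f)$, with special elements satisfying
special equations. We show that it does not.
\par
Let $\tau_1,\tau_2$ be the braid generators of $\PSL_2(\ZZ)$, and put
$x=\tau_1^2$, $y=\tau_2^2$.
\par\medskip
{\bf Theorem \ref{relThm}'} {\it
Let $(\lambda,f)\in\GT$ be different from $(\pm1,1)$. In
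$\wh{\PSL_2(\ZZ)}$, every relation between $f$, the elements of $\PSL_2(\ZZ)$
and the profinite powers of $\tau_1$ is a formal consequence of {\rm (I)},
{\rm (II)} and the group laws of $\PSL_2(\ZZ)$ and $\tau_1^{\wh{\ZZ}}$.}
\par\medskip
This is a transcendence statement. For every $\sigma\neq1,c$ the element
$f_\sigma$ satisfies no non-trivial equation with coefficients in the discrete
free group $\gen{x,y}$ (Corollary \ref{freeCor}). In Grothendieck's
terminology (\cite{Gr81} \S26), both theorems compare a discretification of a
profinite group with its Galois conjugates.
\par
The proof of the second theorem is independent of the first and uses no
$3$-manifolds. A relation gives a closed polygon in the profinite Farey
tessellation, and we compute its self-intersection in two ways. The
computation is a profinite version of the intersection calculus of
\cite{Tu78}, and the final step imitates the loop theorem. Related rigidity
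results for curves in profinite surface groups are in \cite{Xu26b}. Neither of
our theorems addresses whether $\GT$ equals $G_\QQ$.

\section{Mapping class groups and Galois actions}\label{MCG}

Fix $g$ and suppose $2g-2+n>0$. Let $\Sigma_n$ be a surface of genus $g$ with
$n$ punctures, $\pi_n$ its fundamental group and $\Gamma_n=\Gamma_{g,n}$ its
pure mapping class group. We refer to \cite{FaMa12} for the topology. A
mapping class has {\em entropy zero} if one of its powers is a (possibly
empty) product of powers of Dehn twists about disjoint curves. Otherwise it
has a pseudo-Anosov component.
\par
Let $\Pi_n$ be the fundamental group of the stack $\msC_{g,n}$ over $\QQ$.
There are exact sequences
$$1\to\wh{\Gamma_n}\to\Pi_n\to G_\QQ\to1,\qquad
1\to\wh{\pi_n}\to\Pi_{n+1}\to\Pi_n\to1 .$$
The second extends the Birman sequence, in which $\pi_n\subset\Gamma_{n+1}$ is
the group of point-pushing maps. So $\Pi_{n+1}$ acts on $\wh{\pi_n}$ by
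conjugation, and $\Pi_n$ maps to $\Out(\wh{\pi_n})$. For $\varphi\in\Gamma_n$
we put $\sigma(\varphi)=s\varphi s^{-1}$, where $s\in\Pi_n$ lifts $\sigma$.
This is well defined up to conjugacy.
\par
On $\wh{\Gamma_{0,4}}=\wh{F_2}$ the outer action of $\sigma$ is represented by
$$x\mapsto x^{\chi(\sigma)},\qquad
y\mapsto f_\sigma(x,y)^{-1}\,y^{\chi(\sigma)}f_\sigma(x,y), \eqno(1)$$
with $f_\sigma$ in the derived subgroup. By Belyi's theorem (\cite{Be79}) this
automorphism is inner only for $\sigma=1$. We use three more standard facts.
\begin{itemize}
\item[(F1)] Let $\gamma\in\pi_n$ be a simple loop around a puncture. The group
$\ol{\gen{\gamma}}\cong\wh{\ZZ}$ is its own normalizer in $\wh{\pi_n}$. Every
lift of $\sigma$ to $\Pi_{n+1}$ sends $\gamma$ to a $\wh{\pi_n}$-conjugate of
$\gamma^{\chi(\sigma)}$ (see \cite{Na94}).
\item[(F2)] A homeomorphism of $\Sigma_n$ fixing the punctures acts on
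$\wh{\pi_n}$ like an element of $\Pi_{n+1}$. This element lies over $1$ or
over $c$, according to whether the orientation is preserved or reversed.
\item[(F3)] Given a pants decomposition of $\Sigma_n$, some lift of $\sigma$
to $\Pi_n$ raises the twists about all its curves to the power $\chi(\sigma)$.
Suppose that $x$ is the twist about one of these curves and $y$ the twist
about a curve replacing it in an $A$-move (an elementary move in a four-holed
sphere). Then the lift can be chosen to act on $x$ and $y$ by $(1)$. It comes
from a tangential base point (\cite{IhNa97}, \cite{NaSc00}).
\end{itemize}

\section{Profinite rigidity of mapping tori}

The mapping torus $M_\varphi$ of $\varphi\in\Gamma_n$ is the interior of a
compact $3$-manifold with empty or toral boundary, and
$\wh{\pi_1(M_\varphi)}=\wh{\pi_n}\rtimes\wh{\ZZ}$. By Thurston's theorem, the
hyperbolic pieces of its JSJ decomposition are the mapping tori of the
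pseudo-Anosov components of $\varphi$. We quote two results. The first is due
to Wilton and Zalesskii (\cite{WiZa10}, \cite{WiZa17}, \cite{WiZa19}), and to
Wilkes (\cite{Wi19}) in the presence of boundary. We only need it for mapping
tori.

\begin{Thm}\label{JSJThm}
Let $\Phi:\wh{\pi_1(M_\varphi)}\to\wh{\pi_1(M_\psi)}$ be an isomorphism that
matches the closures of the boundary subgroups up to conjugacy. If $N$ is a
hyperbolic JSJ piece of $M_\varphi$, then $\Phi$ maps the closure of
$\pi_1(N)$ onto a conjugate of the closure of $\pi_1(N')$, for a hyperbolic
JSJ piece $N'$ of $M_\psi$. These closures are the full profinite completions
of $\pi_1(N)$ and $\pi_1(N')$.
\end{Thm}

The second is the main result of the preprint \cite{Xu26a}. It is stated in
this form in \cite{Ho26} Thm.~2.9.

\begin{Thm}\label{XuThm}
Let $\Delta$ and $\Delta'$ be lattices in $\PSL_2(\CC)$. Every isomorphism
$\wh{\Delta}\to\wh{\Delta'}$ is the completion of an isomorphism
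$\Delta\to\Delta'$, followed by an inner automorphism. In particular
$\Out(\wh{\Delta})=\Out(\Delta)$ is finite.
\end{Thm}

\section{A single Galois element detects entropy}

In this section a {\em subsurface} $R\subset\Sigma_n$ is open, connected,
$\pi_1$-injective and of finite type, with $\pi_1(R)$ non-abelian.

\begin{Defi}
We call $\sigma\in G_\QQ$ {\em topological on $R$} if there are a lift
$s\in\Pi_{n+1}$ of $\sigma$ and a homeomorphism $h$ from $R$ onto a subsurface
of $\Sigma_n$ such that $s\gamma s^{-1}=h_*(\gamma)$ for all
$\gamma\in\pi_1(R)$.
\end{Defi}

The choice of base paths does not matter, since we may multiply $s$ by
elements of $\pi_n$.

\begin{Lemma}\label{topLemma}
Let $\varphi,\psi\in\Gamma_n$ and $\mu\in\wh{\ZZ}^*$, and let $s\in\Pi_n$ lift
$\sigma$. Suppose that $s\varphi s^{-1}$ and $\psi^\mu$ have the same image in
$\Out(\wh{\pi_n})$. Then $\sigma$ is topological on every pseudo-Anosov
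component $R$ of $\varphi$.
\end{Lemma}

\begin{Proof}
Raising $\varphi$ and $\psi$ to the same power, we may assume that they
preserve each of their components. Lift $s$ to $\Pi_{n+1}$, and $\varphi,\psi$
to $\Gamma_{n+1}$. There is $w\in\wh{\pi_n}$ such that $s\varphi s^{-1}$ and
$w\psi^\mu$ act in the same way on $\wh{\pi_n}$. Denote by $t_\varphi$ and
$t_\psi$ the stable letters of the two mapping tori. Since $\mu$ is a unit,
$$\Phi(\gamma)=s\gamma s^{-1}\quad(\gamma\in\wh{\pi_n}),\qquad
\Phi(t_\varphi)=w\,t_\psi^{\mu}$$
defines an isomorphism $\wh{\pi_1(M_\varphi)}\to\wh{\pi_1(M_\psi)}$. By (F1)
the closures of the boundary subgroups are the normalizers of the closed
subgroups generated by loops around punctures, and $\Phi$ matches them.
\par
Let $N$ be the mapping torus of $\varphi|_R$. We apply Theorem \ref{JSJThm}
and then Theorem \ref{XuThm}. After composing $\Phi$ with an inner
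automorphism we get $\Phi(\pi_1(N))=\pi_1(N')$, where $N'$ is the mapping
torus of a pseudo-Anosov component $R'$ of $\psi$. An inner automorphism of
$\wh{\pi_1(M_\psi)}$ acts on $\wh{\pi_n}$ like an element of
$\wh{\Gamma_{n+1}}$, so this only changes the lift $s$.
\par
Intersecting with $\wh{\pi_n}$ gives $s\,\pi_1(R)\,s^{-1}=\pi_1(R')$. A
non-trivial element of $\pi_1(R)$ is peripheral in $R$ if and only if its
centralizer in $\pi_1(N)$ is $\ZZ^2$, and likewise for $R'$. So the
isomorphism $\pi_1(R)\to\pi_1(R')$ respects the peripheral structures. By the
Dehn--Nielsen--Baer theorem it is induced by a homeomorphism.
\end{Proof}

\begin{Lemma}\label{pushLemma}
If $\sigma$ is topological on $R\subset\Sigma_n$ and $p\in R$, then $\sigma$
is topological on $R\sms\{p\}\subset\Sigma_{n+1}$.
\end{Lemma}

\begin{Proof}
Let $\gamma\in\pi_1(R,p)$ fill $R$. By Kra's theorem (\cite{Kr81}) the
point-pushing map $\gamma\in\Gamma_{n+1}$ has $R\sms\{p\}$ as a pseudo-Anosov
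component. Since $s\gamma s^{-1}=h_*(\gamma)$ lies in $\Gamma_{n+1}$, Lemma
\ref{topLemma} applies.
\end{Proof}

\begin{Lemma}\label{localLemma}
If $\sigma$ is topological on some subsurface $R\subset\Sigma_n$, then
$\sigma\in\{1,c\}$.
\end{Lemma}

\begin{Proof}
Choose a closed disc $D\subset R$ with three interior points $q,r,p$. By Lemma
\ref{pushLemma}, $\sigma$ is topological on $R\sms\{p,q\}\subset\Sigma_{n+2}$.
Let $s\in\Pi_{n+3}$ and $h$ be as in the definition, with $r$ as base point.
In the braid group of $(D;q,r,p)$ put $x=\tau_1^2$ and $y=\tau_2^2$. These are
the twists about curves enclosing $\{q,r\}$ and $\{r,p\}$. They are also the
loops of $r$ around $q$ and around $p$, and they freely generate
$\pi_1(D\sms\{p,q\},r)$. The closure of this group in $\wh{\pi_{n+2}}$ is
$\wh{F_2}$, by M.~Hall's theorem.
\par
The element $x$, and with it $h_*(x)=sxs^{-1}$, dies when $q$ is forgotten.
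Surface groups are residually finite, so the essential simple loop $h_*(x)$
bounds a disc whose only puncture is $q$. The same holds for $y$ and $p$.
Hence $h|_{D\sms\{p,q\}}$ is isotopic to the restriction of a homeomorphism of
$\Sigma_{n+2}$ fixing the punctures. By (F2) we may multiply $s$ by an element
over $1$ or $c$ and assume that $s$ commutes with $x$ and $y$. It remains to
show that then $\sigma=1$. By (F1) we have $\chi(\sigma)=1$.
\par
By (F3) there is a lift $d\in\Pi_{n+3}$ of $\sigma$ that acts on $x$ and $y$
by $(1)$. We are free to multiply $d$ by an element of the closure of the
group of mapping classes supported outside the interior of $D$, because these
commute with $x$ and $y$. Forgetting $p$ and $q$ maps this closure onto
$\wh{\Gamma_{n+1}}$. So we may assume that $d$ and $s$ have the same image in
$\Pi_{n+1}$.
\par
Now forget only $q$. This kills $x$ and $f_\sigma(x,y)$, so the images of $d$
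and $s$ in $\Pi_{n+2}$ both commute with the image $\bar y$ of $y$. They
differ by an element of the kernel $\wh{\pi_{n+1}}$ of forgetting $p$, in
which $\bar y$ is the loop of $p$ around the puncture $r$. By (F1) they differ
by a profinite power of $\bar y$. The twist about $\partial D$ also maps to
$\bar y$. Multiplying $d$ by a power of this twist, we may assume that $d$ and
$s$ have the same image in $\Pi_{n+2}$.
\par
Then $d^{-1}s$ lies in the kernel of forgetting $q$ and commutes with $x$,
which in this kernel is the loop of $q$ around $r$. By (F1) it is a power of
$x$. So $d$ acts on $\wh{F_2}$ by an inner automorphism, and $\sigma=1$ by
Belyi's theorem.
\end{Proof}

\begin{Thm}\label{entropyThm}
Let $\sigma\in G_\QQ\sms\{1,c\}$ and $\varphi\in\Gamma_{g,n}$.
\begin{itemize}
\item[i)] The class $\varphi$ has entropy zero if and only if
$\sigma(\varphi^k)$ is conjugate in $\wh{\Gamma_{g,n}}$ to $\psi^\mu$ for some
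$k\geq1$, $\psi\in\Gamma_{g,n}$ and $\mu\in\wh{\ZZ}^*$.
\item[ii)] If $\varphi$ is pseudo-Anosov, then $\sigma(\varphi)$ is not
conjugate to $\psi^\mu$ for any $\psi\in\Gamma_{g,n}$ and any
$\mu\in\wh{\ZZ}$.
\end{itemize}
\end{Thm}

\begin{Proof}
i) If $\varphi^k$ is a product of powers of disjoint twists, then (F3) allows
us to take $\psi=\varphi^k$ and $\mu=\chi(\sigma)$. The converse follows from
Lemmas \ref{topLemma} and \ref{localLemma}.
\par
ii) Suppose that $s\varphi s^{-1}=\psi^\mu$. We compute in $\Out(\wh{\pi_n})$
and put $\zeta=s^{-1}\psi s$, so that $\varphi=\zeta^\mu$. Since $\zeta$
commutes with $\varphi$, a representative of $\zeta$ extends to an
automorphism of $\wh{\pi_1(M_\varphi)}$. By Theorem \ref{XuThm} a positive
power of this automorphism is inner. So a positive power of $\zeta$ lies in
$\ol{\gen{\varphi}}$. Hence $\ol{\gen{\varphi}}$ is open in
$\ol{\gen{\zeta}}$ and equals $\ol{\gen{\zeta^m}}$ for some $m\geq1$. Two
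generators of a procyclic group differ by an exponent in $\wh{\ZZ}^*$. Thus
Lemma \ref{topLemma} applies to $\varphi$ and $\psi^m$, and Lemma
\ref{localLemma} gives a contradiction.
\end{Proof}

Both exceptions are necessary, since $c$ acts by conjugation with an
orientation-reversing homeomorphism.

\section{Closed geodesics on conjugate curves}\label{Geod}

A subgroup $\Delta\subset\Gamma_{g,n}$ of finite index defines an \'etale
cover of $\msC_{g,n}$ over $\ol{\QQ}$. The conjugate cover corresponds to the
subgroup $\Delta^\sigma$ with closure $s\ol{\Delta}s^{-1}$. Throughout this
section $\sigma\notin\{1,c\}$.

\begin{Cor}\label{levelCor}
For every pseudo-Anosov class $\varphi\in\Gamma_{g,n}$ and every $L$ there is
a subgroup $\Delta\ni\varphi$ of finite index such that $\Delta^\sigma$
contains no pseudo-Anosov class of dilatation at most $L$.
\end{Cor}

\begin{Proof}
There are only finitely many conjugacy classes of pseudo-Anosov elements
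$\psi$ of dilatation at most $L$ (\cite{FaMa12} Ch.~14). So the union of the
$\wh{\Gamma_{g,n}}$-conjugacy classes of the elements $s^{-1}\psi s$ is
compact. By Theorem \ref{entropyThm} ii), applied to $\sigma^{-1}$, it does
not meet $\ol{\gen{\varphi}}$. Hence it misses some open subgroup
$\ol{\Delta}$ containing $\varphi$.
\end{Proof}

An (oriented) {\em origami} is a finite connected covering of a once-punctured
torus. We call its stabilizer in $\Gamma_{1,1}=\SL_2(\ZZ)$ its {\em Veech
group}. The cover of $\msC_{1,1}$ defined by this group is a component of a
Hurwitz stack, up to automorphisms of the covering. Its coarse space is the
origami curve, and $G_\QQ$ acts on origami curves by conjugating these covers
(\cite{Mo05} \S3).

\begin{Cor}
For every hyperbolic $A\in\Gamma(2)$ and every $L$ there is an origami with
$A$ in its Veech group, such that the Veech group of the $\sigma$-conjugate
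origami curve has no hyperbolic element $B$ with $|{\rm tr}\,B|\leq L$.
\end{Cor}

\begin{Proof}
Take $\Delta$ from Corollary \ref{levelCor} and replace it by
$\pm(\Delta\cap\Gamma(2))$. This keeps both properties, since $-1$ is central
in $\pi_1(\msC_{1,1})$. By \cite{ElMc12} every subgroup of finite index in
$\Gamma(2)$ that contains $-1$ is the Veech group of an origami.
\end{Proof}

\begin{Cor}
Let $w\in F_2$. The monodromy of $w$ has the same cycle type in $\beta$ and in
$\beta^\sigma$ for all Belyi morphisms $\beta$ if and only if $w$ is conjugate
to a power of $x$, $y$ or $xy$.
\end{Cor}

\begin{Proof}
Ramification indices are Galois invariant, which gives one direction. Any
other $w$ is pseudo-Anosov in $\Gamma_{0,4}=F_2$. By Corollary \ref{levelCor}
there is $\Delta$ such that $w$ has a fixed point on $F_2/\Delta$ and none on
$F_2/\Delta^\sigma$.
\end{Proof}

\section{$\GT$ and the modular group}

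An element of $\GT$ (\cite{Dr90}) is a pair
$(\lambda,f)\in\wh{\ZZ}^*\times(\wh{F_2})'$ for which $x\mapsto x^\lambda$,
$y\mapsto f^{-1}y^\lambda f$ is an automorphism of $\wh{F_2}$, and which
satisfies
$$\begin{array}{rl}
{\rm (I)}& f(y,x)f(x,y)=1,\\
{\rm (II)}& f(z,x)z^m f(y,z)y^m f(x,y)x^m=1\qquad(xyz=1,\ \lambda=2m+1)
\end{array}$$
and the pentagon equation (III). We will not use (III). The map
$\sigma\mapsto(\chi(\sigma),f_\sigma)$ embeds $G_\QQ$ in $\GT$ and sends $c$
to $(-1,1)$.
\par
Let $G=\PSL_2(\ZZ)$, the braid group $B_3$ modulo its center. Put $T=\tau_1$
and $S=\tau_1\tau_2\tau_1$, so that $G=\gen{S,T\mid S^2,(ST)^3}$. The kernel
of $G\to S_3$ is the free group $F_2$ on $x=T^2$ and $y=ST^2S$. Conjugation by
$S$ exchanges $x$ and $y$, and conjugation by $TS$ maps
$x\mapsto z\mapsto y\mapsto x$. The left hand sides of (I) and (II) are
therefore $(Sf)^2$ and $(TSfx^m)^3$, and the two equations become
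$$(Sf)^2=1,\qquad (Sf\,T^\lambda)^3=1. \eqno(2)$$
So there is an endomorphism $\alpha$ of $\wh{G}$ with
$$\alpha(S)=S':=Sf,\qquad \alpha(T)=T^\lambda .$$
It induces $(\lambda,f)$ on $\wh{F_2}$ and the identity on $S_3$, hence it is
an automorphism. We put
$$G'=\alpha(G)=\gen{S',T^\lambda},\qquad U=\ol{\gen{T}}\cong\wh{\ZZ}.$$
Brackets $\gen{\ }$ always denote the abstract group generated, not its
closure.

\begin{Lemma}\label{GLemma}
{\rm i)} Finite subgroups of $\wh{G}$ have order at most $3$.
\newline
{\rm ii)} If $g\in\wh{G}\sms U$, then $U\cap gUg^{-1}=1$.
\end{Lemma}

\begin{Proof}
i) The kernels of $\wh{G}\to S_3$ and $\wh{G}\to\ZZ/6\ZZ$ are free profinite,
hence torsion-free. So a finite subgroup embeds in both quotients.
\par
ii) If the intersection is non-trivial, squaring gives
$x^a=gx^bg^{-1}\neq1$. In the abelianization of $\wh{F_2}$ the closed
subgroups generated by $x$, $y$ and $z$ pairwise meet trivially. So the image
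of $g$ in $S_3$ is that of $1$ or $T$, and we may assume $g\in\wh{F_2}$. Free
factors of free profinite products are malnormal (\cite{RiZa00} Thm.~9.1.12),
so $g\in\ol{\gen{x}}$.
\end{Proof}

\section{The relations of a single element}

\begin{Thm}\label{relThm}
Let $(\lambda,f)\in\GT$ be different from $(\pm1,1)$. Then the natural
homomorphism
$$G\ *_{\gen{T}}\ U\ *_{\gen{T^\lambda}}\ G'\ \longrightarrow\ \wh{G}$$
from the amalgam of abstract groups is injective.
\end{Thm}

The amalgam is obtained from $G*_{\gen{T}}U$ by adding the generator $f$ and
the relations $(2)$. So this is the statement in the introduction. We assume
that the homomorphism is not injective and show that $(\lambda,f)=(\pm1,1)$.
\par
If $\lambda=-1$, we precompose $\alpha$ with the automorphism $S\mapsto S$,
$T\mapsto T^{-1}$ of $G$. This changes neither $S'$ nor $G'$ nor the amalgam.
So we may assume that $\lambda=1$ or $\lambda\notin\ZZ$.

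\subsection{Measures and cocycles}

Let $\DD=\wh{\ZZ}[[\wh{G}]]$. We view its elements as $\wh{\ZZ}$-valued
measures on the open and closed subsets of $\wh{G}$. The measures with finite
support form the abstract group ring $\wh{\ZZ}[\wh{G}]$. We write
$a\mapsto a^*$ for the anti-involution extending $g\mapsto g^{-1}$. A
{\em cocycle} is a continuous map $\kappa:\wh{G}\to\DD$ with
$\kappa(gh)=\kappa(g)+g\kappa(h)$.
\par
Let $u\mapsto[u]$ be the continuous cocycle $U\to\wh{\ZZ}[[U]]$ with $[T]=1$.
Thus $[T^k]=1+T+\dots+T^{k-1}$ for $k\geq1$. By continuity
$$(T-1)[u]=u-1,\qquad [u^{-1}]=-T^{-1}[u]^*,\qquad \kappa(u)=[u]\,\kappa(T)$$
for all $u\in U$ and all cocycles $\kappa$. The element $\nu=[T^\lambda]$ has
augmentation $\lambda$. It is a unit, because $T$ is a profinite power of
$T^\lambda$.

\begin{Lemma}\label{cocLemma}
{\rm i)} If $a\in\DD$ and $Sa=-a$, there is a cocycle $\kappa$ with
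$\kappa(S)=\kappa(T)=a$. If $S'a'=-a'$, there is a cocycle $\kappa'$ with
$\kappa'(S')=\kappa'(T^\lambda)=a'$.
\newline
{\rm ii)} A cocycle that vanishes on $T$ is zero.
\end{Lemma}

\begin{Proof}
i) The group $\wh{G}$ is the free profinite product of $\gen{S}$ and
$\gen{ST}$. So we may prescribe $\kappa(S)=a$ and $\kappa(ST)=0$, and then
$\kappa(T)=\kappa(S\cdot ST)=a$. The same applies to $S'$ and $T^\lambda$,
since $\alpha$ is an automorphism.
\par
ii) The element $b=\kappa(S)=\kappa(ST)$ satisfies $(1+S)b=0$ and
$(1+ST+(ST)^2)b=0$. Let $N\subset G$ be a torsion-free normal subgroup of
finite index. The quotient of the Bass--Serre tree of $G$ by $N$ has edge set
$G/N$ and fundamental group $N$. The two equations say that the image of $b$
in $\wh{\ZZ}[G/N]$ is a cycle in this graph. Hence
$b\in\varprojlim H_1(N,\wh{\ZZ})$. This limit is zero, because the homology of
$N^k[N,N]$ maps into $kH_1(N,\wh{\ZZ})$ for all $k\geq 1$.
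\end{Proof}

\subsection{The polygon of a relation}\label{polygon}

Consider the graph whose vertices are the cosets $Gq$, $Uq$ and $G'q$ for
$q\in\wh{G}$. It has an edge $\gen{T}q$ from $Gq$ to $Uq$, called a
{\em $G$-edge}, and an edge $\gen{T^\lambda}q$ from $G'q$ to $Uq$, called a
{\em $G'$-edge}. We call the vertices $Uq$ {\em cusps}. Each component is the
quotient of the Bass--Serre tree of the amalgam by the kernel of our
homomorphism, which acts freely. So the graph contains a simple cycle $P$. We
may assume that $P$ has a $G$-edge, since otherwise we apply $\alpha^{-1}$ to
it. After a right translation this edge is $\gen{T}$.
\par
Walking around $P$, we pass from one edge to the next by left multiplication
with an element of $G$, $U$ or $G'$. We write the elements of $G$ as words in
$S,T^{\pm1}$ and those of $G'$ as words in $S',T^{\pm\lambda}$. This gives a
relation
$$l_1\cdots l_k=1$$
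in $\wh{G}$, where each letter $l_i$ is $S$, $S'$ or an element of $U$. Put
$q_i=l_{i+1}\cdots l_k$ and
$$A=\sum_{l_i=S}q_i,\quad A'=\sum_{l_i=S'}q_i,\quad
B=\sum_{l_i\in U}[l_i]\,q_i,\quad a=(S-1)A,\quad a'=(S'-1)A'.$$
The sum $\sum(l_i-1)q_i$ telescopes to zero, so $a+a'+(T-1)B=0$.
\par
Let $Up_1,\dots,Up_r$ be the distinct cosets among the $Uq_i$. Write
$$a=\sum a_jp_j,\qquad a'=\sum a_j'p_j,\qquad B=\sum B_jp_j$$
with $a_j,a_j'\in\ZZ[U]$ and $B_j\in\wh{\ZZ}[[U]]$. The cosets are closed and
disjoint, hence
$$a_j+a_j'+(T-1)B_j=0\qquad\text{for all } j. \eqno(3)$$
A passage of $P$ through $Gq$, from $\gen{T}q$ to $\gen{T}gq$, contributes
$(g-1)q$ to $a$ modulo $(T-1)\ZZ[\wh{G}]$. Therefore the image $\bar a_j$ of
$a_j$ in $\ZZ[U/\gen{T}]$ is the signed sum of the $G$-edges of $P$ at the
cusp $Up_j$, with sign $+$ for an incoming and $-$ for an outgoing edge. In
the same way the image $\bar a_j'$ of $a_j'$ in $\ZZ[U/\gen{T^\lambda}]$ is
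the signed sum of the $G'$-edges at $Up_j$. Since $P$ is simple and has a
$G$-edge,
$$\bar a_j\neq0\qquad\text{for some } j. \eqno(4)$$

\subsection{The equation at the cusps}

Let $\kappa$ and $\kappa'$ be the cocycles attached to $a$ and $a'$ by Lemma
\ref{cocLemma}. One may think of them as intersection with the two parts of
$P$. We have $\kappa'(T)=\nu^{-1}a'$. By $(3)$ the element
$a_j+\lambda\nu^{-1}a_j'$ has augmentation zero, so we can choose
$e_j\in\wh{\ZZ}[[U]]$ with
$$(T-1)e_j=a_j+\lambda\nu^{-1}a_j'. \eqno(5)$$
For $\lambda=1$ we take $e_j=-B_j$. Put $e=\sum e_jp_j$. Lemma
\ref{cocLemma} ii) gives
$$\kappa(g)+\lambda\kappa'(g)=(g-1)e\qquad\text{for all } g\in\wh{G},
\eqno(6)$$
because both sides are cocycles and they agree on $T$.

\begin{Lemma}\label{cuspLemma}
For all $i,j$ there is an element $m_{ij}$ of the abstract group ring
$\wh{\ZZ}[U]$ such that
$$(T-1)\,m_{ij}=\lambda\nu^{-1}{a_i'}^*a_j'-a_i^*a_j. \eqno(7)$$
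\end{Lemma}

\begin{Proof}
Put $m_{ij}={a_i'}^*e_j-B_i^*T^{-1}a_j\in\wh{\ZZ}[[U]]$. Applying $*$ to $(3)$
gives $(T-1)B_i^*T^{-1}=a_i^*+{a_i'}^*$. Together with $(5)$ this yields
$(7)$. It remains to see that $m_{ij}$ has finite support.
\par
Evaluating $\kappa$ on $l_k^{-1}\cdots l_1^{-1}=1$ gives
$$0=\sum q_i^{-1}\kappa(l_i^{-1})
=A^*\kappa(S)+{A'}^*\kappa(S')-B^*T^{-1}\kappa(T).$$
Here $\kappa(S)=\kappa(T)=a$, and $\kappa(S')=(S'-1)e-\lambda a'$ by $(6)$.
Since ${A'}^*(S'-1)={a'}^*$, we obtain
$$\sum_{i,j}p_i^{-1}m_{ij}\,p_j\ =\ {a'}^*e-B^*T^{-1}a\ =\
\lambda {A'}^*a'-A^*a .$$
The right hand side has finite support. The term $(i,j)$ on the left is
supported on the closed set $p_i^{-1}Up_j$. Two different such sets have at
most one point in common. Indeed, if $g\neq h$ lie in both, Lemma
\ref{GLemma} ii) applied to $gh^{-1}$ and to $h^{-1}g$ shows that the indices
agree. So away from a finite set the terms cannot cancel each other, and each
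of them has finite support.
\end{Proof}

We can now reduce modulo $T-1$ in the {\em abstract} group ring. The group
$U/\gen{T}=\wh{\ZZ}/\ZZ$ is abelian and torsion-free, so $\ZZ[U/\gen{T}]$ is a
domain. Multiplying $(7)$ by $T^\lambda-1=\nu(T-1)$ gives the identity
$$(T^\lambda-1)(T-1)m_{ij}
=\lambda(T-1){a_i'}^*a_j'-(T^\lambda-1)a_i^*a_j$$
in $\wh{\ZZ}[U]$. Its reduction for $i=j$ is
$(\ol{T^\lambda}-1)\,\bar a_j^*\bar a_j=0$. By $(4)$ we conclude that
$\lambda\in\ZZ$, that is, $\lambda=1$.
\par
Now $\nu=1$, and $(7)$ itself reduces to
$$\bar a_i^*\,\bar a_j=(\bar a_i')^*\,\bar a_j'. \eqno(8)$$
For $i=j$ this shows that $\bar a_j$ and $\bar a_j'$ vanish simultaneously. So
at each of its cusps $P$ has one $G$-edge and one $G'$-edge. There we have
$\bar a_j=\pm u_j$ and $\bar a_j'=\mp u_j'$ with $u_j,u_j'\in U/\gen{T}$. By
$(8)$ the quotient $u_j'/u_j$ is the same at all cusps of $P$. Let $u\in U$
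represent it. The two edges at any cusp of $P$ then have the form $\gen{T}q$
and $\gen{T}uq$.
\par
Replace $\alpha$ by $u^{-1}\alpha(\cdot)u$, and $S'$, $G'$ accordingly. Left
multiplication by $u^{-1}$ on the $G'$-vertices and $G'$-edges identifies the
old graph with the new one. In the new graph, the two edges at each cusp of
$P$ are given by the same coset of $\gen{T}$. So the relation in section
\ref{polygon} can be chosen with all letters in $\{S,S',T^{\pm1}\}$. We repeat
the construction with this relation.

\subsection{Cutting along a curve}

Let $\Lambda=\gen{G,G'}\subset\wh{G}$. The elements $a$, $a'$ and $e=-B$ now
lie in $\ZZ[\Lambda]$. By $(6)$ so do the values of $\kappa$ on the generators
$S$, $T$ and $S'$. Hence $\kappa$ restricts to a cocycle
$\Lambda\to\ZZ[\Lambda]$. It is not a coboundary, because
$\kappa(T)=a\notin(T-1)\ZZ[\Lambda]$ by $(4)$. Thus
$H^1(\Lambda,\ZZ[\Lambda])\neq0$, and the finitely generated group $\Lambda$
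has more than one end. By Stallings' theorem (\cite{St71}), $\Lambda$ acts on
a tree without inversions, with finite edge stabilizers and with no fixed
vertex.
\par
The group $\Lambda$ is a quotient of $G*_{\gen{T}}G'$. This is the fundamental
group of the orbifold $O$ obtained by glueing two discs, each with cone points
of orders $2$ and $3$. Choose an equivariant map from the universal cover
$\HH$ of $O$ to the tree that sends the preimages of the cone points to
vertices and is transverse to the midpoints of the edges. The preimage of the
midpoints projects to a finite family of disjoint simple closed curves in $O$.
Each of them has finite order in $\Lambda$.
\par
Suppose that each of these curves bounds a disc with at most one cone point.
Such discs are nested or disjoint, and the fundamental group of the complement
of their union surjects onto that of $O$. It fixes a vertex, which is
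impossible. So one of the curves has two cone points on either side.
\par
Consequently $\Lambda$ has generators $s_1,\dots,s_4$, of orders $2,2,3,3$ in
some arrangement, with $s_1s_2s_3s_4=1$ and $s_1s_2$ of finite order. We may
assume that $s_1$ or $s_2$ is an involution. By Lemma \ref{GLemma} i) the
order of $s_1s_2$ is at most $3$. So $\gen{s_1,s_2}$ is a quotient of a finite
triangle group, and by the same lemma it has order $2$. Hence $s_1=s_2$ and
$s_4=s_3^{-1}$.
\par
Thus $\Lambda$ is generated by an element of order $2$ and an element of order
$3$, and there is a surjection $\theta:G\to\Lambda$. Its completion is a
surjective endomorphism of $\wh{G}$, hence an automorphism. So
$\theta^{-1}(G)$ and $\theta^{-1}(G')$ are finitely generated subgroups of $G$
that are dense in $\wh{G}$. By M.~Hall's theorem both equal $G$. We conclude
that $G=\Lambda=G'$.
\par
So the modified $\alpha$ restricts to an automorphism of $G$ fixing $T$. Since
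$\Aut(G)=\PGL_2(\ZZ)$, it is conjugation by a power of $T$. For the original
$\alpha$ this means that $Sf=T^bST^{-b}$ with $b\in\wh{\ZZ}$, that is,
$f=\tau_2^b\tau_1^{-b}$. As $f\in\wh{F_2}$, the exponent $b$ is even and
$f=y^{b/2}x^{-b/2}$. As $f$ lies in the derived subgroup, $f=1$. This proves
Theorem \ref{relThm}. \hfill$\Box$

\subsection{Equations over the free group}

\begin{Cor}\label{freeCor}
If $(\lambda,f)\neq(\pm1,1)$, then $x$, $y$ and $f$ freely generate a free
subgroup of rank three in $\wh{F_2}$. In particular this holds for $f_\sigma$
whenever $\sigma\in G_\QQ\sms\{1,c\}$.
\end{Cor}

\begin{Proof}
We use normal forms in $H*_{\gen{T^\lambda}}G'$, where $H=G*_{\gen{T}}U$.
Substitute $f=SS'$ into a reduced word of $F_2*\gen{f}$ that involves $f$. The
result is $g_0S'g_1\cdots S'g_k$ with $k\geq1$ and $g_i\in G$, where $g_i$
lies in $F_2\sms\{1\}$ or in $SF_2$ for $0<i<k$. Such an inner $g_i$ lies in
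$\gen{T^\lambda}$ only if $\lambda=\pm1$ and $g_i$ is a non-trivial power of
$T^2$. In that case collect the maximal blocks $S'T^{2n_1}S'\cdots S'$. None
of them lies in $\gen{T}$, because the subgroup $\gen{S',T^2}$ of $G'$ is the
free product $\gen{S'}*\gen{T^2}$ and does not contain $T$. So the word has a
non-trivial normal form.
\end{Proof}

\begin{Rem}{\rm
For $\lambda=1$ and $f\neq1$ the group $\gen{G,f}$ is the fundamental group of
the orbifold $O$. Its intersection with $\wh{F_2}$ is torsion-free of index
$6$. So every non-trivial $\sigma\in G_\QQ$ that fixes all roots of unity
determines a dense embedding of the closed surface group of genus two into
$\wh{F_2}$. We do not know whether Theorem \ref{relThm} extends to three or
more Galois conjugates of the modular group.}
\end{Rem}

\end{document}
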